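\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\FF}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\gL}{\Gamma L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\usepackage{xcolor}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}
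\begin{document}
\title{Galois groups of linearized polynomials and of their generalized
  iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
  Gow, McGuire and M\"uller computed the Galois group of $L(X)/X-t$
  for $q$-linearized polynomials $L$ over $\FF_q$ whose $q$-degree $n$
  is an odd prime. We compute it for every $n$ and over every field
  containing $\FF_q$. More generally, for every $N\in\FF_q[T]$ we find
  the Galois group of the $N$-th generalized iterate of $L(X)-tX$. If
  $L$ is not linearized over a larger finite field, the group is
  $\GL_n(\FF_q[T]/(N))$, apart from one explicit exception with
  $q=n=2$. This determines all specializations of the coefficients to
  constants under which Abhyankar's generalized iteration conjecture,
  a theorem of Breuer, remains true.
\end{abstract}

\section{Introduction}
Let $q$ be a power of the prime $p$, let $K$ be any field containing
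$\FF_q$, and let $t$ be a variable over $K$. Throughout,
\[
  L(X)=\sum_{i=0}^na_iX^{q^i},\qquad a_i\in K,\quad a_n\ne0,\quad n\ge1.
\]
For $K=\FF_q$, monic $L$ and an odd prime $n$, the Galois group of
$L(X)/X-t$ was found by Gow and McGuire \cite{GM} if $q$ is odd, and
by M\"uller \cite[Theorem 1]{Mueller} for all $q$. We remove all these
hypotheses. Set
\[
  d=\gcd\{i\ge1: a_i\ne0\},\qquad \Gamma=\Gal(K\FF_{q^d}/K).
\]
\begin{theorem}\label{t:first}
  The Galois group of $L(X)/X-t$ over $K(t)$ is
  $\GL_{n/d}(q^d)\rtimes\Gamma$. In particular, it is $\GL_n(q)$ if
  $d=1$.
\end{theorem}
This is the first case of a much more general result. Put
$A=\FF_q[T]$ and $\Phi(X)=L(X)-tX$. For $N=\sum c_iT^i\in A$, the
$N$-th \emph{generalized iterate} of $\Phi$ is
$\Phi_N=\sum c_i\Phi^{\circ i}$, where $\Phi^{\circ i}$ is the
$i$-fold composite. The map $N\mapsto\Phi_N$ is a Drinfeld module. For
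$N\ne0$ the roots of $\Phi_N$ form a free $A/(N)$-module of rank $n$,
so the Galois group of $\Phi_N$ lies in $\GL_n(A/(N))$. Theorem
\ref{t:first} is the case $N=T$ of our main result.
\begin{theorem}\label{t:main}
  Let $N\in A$ be non-constant. The Galois group of $\Phi_N(X)$ over
  $K(t)$ is
  \[
    \GL_{n/d}\bigl(\FF_{q^d}[T]/(N)\bigr)\rtimes\Gamma,
  \]
  unless
  \begin{equation}\label{e:exc}
    q=n=2\quad\text{and}\quad a_2=a_1^3.\tag{E}
  \end{equation}
  In case \eqref{e:exc}, let $\nu$ be the number of $P\in\{T,T+1\}$
  with $P^2\mid N$. Then the index of the Galois group in
  $\GL_2(A/(N))$ is $2^\nu$ if $\FF_4\subseteq K$, and
  $2^{\max(\nu-1,0)}$ otherwise.
\end{theorem}
Taking $K=\FF_q$ and letting $N$ vary, we get the following.
\begin{corollary}\label{c:adelic}
  Let $a_1,\dots,a_n\in\FF_q$ with $a_n\ne0$. The Drinfeld module
  $T\mapsto\theta X+\sum_{i=1}^na_iX^{q^i}$ over $\FF_q(\theta)$ has
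  adelic Galois image $\GL_n(\widehat A)$ if and only if $d=1$ and
  $(q,n)\ne(2,2)$. For instance, $\theta X+X^q+X^{q^n}$ has this
  property for every $q$ and every $n\ge3$.
\end{corollary}
The case $n=1$ of Theorem \ref{t:main} goes back to Carlitz
\cite{Carlitz}, and the case $L=X^{q^n}+X^q$ of Theorem \ref{t:first}
to Abhyankar \cite{Abh97}. If $a_n=1$ and $a_1,\dots,a_{n-1}$ are
independent variables, then Theorem \ref{t:main} is Abhyankar's
generalized iteration conjecture \cite[\S19]{Abh01}, which Breuer
\cite{Breuer} proved using Drinfeld moduli schemes.

For a fixed Drinfeld module without complex multiplication over a
finitely generated field, Pink and R\"utsche \cite{PR} showed that the
adelic image is open. Chen \cite{Chen26} recently studied the modules
over $\FF_q(\theta)$ with good reduction at all finite primes, a class
which contains those of Corollary \ref{c:adelic}. In the absence of
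complex multiplication he obtains surjectivity modulo a prime $P$ if
$n=2<p$ and $\deg P\ge3$, or if $n=3<p$ and $\deg P\ge13$, and partial
results for other primes $n<p$. Drinfeld modules with full adelic
image were constructed by Zywina \cite{Zywina} in rank $2$, and by
Chen \cite{Chen21} in prime rank under restrictions on $q$. Ray
\cite{Ray} proved their existence for odd $q$ and all $n\ge3$ by a
density argument.

Theorem \ref{t:main} rests on three propositions. Let $k$ be an
algebraic closure of $K$, and set $\theta=a_0-t$ and
$F=k(t)=k(\theta)$. Thus
\[
  \Phi(X)=\theta X+\sum_{i=1}^na_iX^{q^i}.
\]
Let $F_N$ be the splitting field of $\Phi_N$ over $F$. The letter $P$
always denotes a monic irreducible element of $A$.
\begin{proposition}\label{p:ram}
  The extension $F_N/F$ is tame at $\theta=\infty$, and unramified at
  $\theta=\zeta$ for all $\zeta\in k$ with $N(\zeta)\ne0$.
\end{proposition}
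\begin{proposition}\label{p:prime}
  If $d=1$, then $\Gal(F_P/F)=\GL_n(A/(P))$.
\end{proposition}
\begin{proposition}\label{p:power}
  Let $d=1$ and $r\ge2$. Then $\Gal(F_{P^r}/F)=\GL_n(A/(P^r))$, unless
  \eqref{e:exc} holds and $\deg P=1$. In that case $\Gal(F_{P^r}/F)$
  is the kernel of a character $\chi_P$ of $\GL_2(A/(P^r))$ of order
  $2$. On the Galois group over $K(t)$, the character $\chi_P$ is the
  one attached to the equation $Z^2+Z=1$.
\end{proposition}
Let us deduce Theorem \ref{t:main}. By the Riemann--Hurwitz formula,
$F$ has no proper finite extension which is tame at infinity and
unramified elsewhere. So Proposition \ref{p:ram} gives
$F_N\cap F_{N'}=F$ for coprime $N$ and $N'$. Hence $\Gal(F_N/F)$ is
the direct product of the groups $\Gal(F_{P^r}/F)$, where $P^r$ runs
through the exact prime power divisors of $N$.

Suppose that \eqref{e:exc} does not hold. We view $L$ as a
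$q^d$-linearized polynomial over $k$, and apply the above with
$(q^d,n/d,1)$ in place of $(q,n,d)$. This shows that $\Gal(F_N/F)$ is
the full automorphism group of the $\FF_{q^d}[T]/(N)$-module of roots.
The splitting field over $K(t)$ contains $\FF_{q^d}$, whose elements
are quotients of roots. So the Galois group over $K(t)$ maps onto
$\Gamma$, and it acts semilinearly on the roots through this map. It
therefore consists of all $\Gamma$-semilinear automorphisms, as
claimed.

In case \eqref{e:exc} we have $d=1$, and the $\chi_P$ identify the
quotient of $\GL_2(A/(N))$ by $\Gal(F_N/F)$ with $\{\pm1\}^\nu$. The
image of the Galois group over $K(t)$ is trivial if
$\FF_4\subseteq K$, and is generated by $(-1,\dots,-1)$ otherwise.
This proves Theorem \ref{t:main}.

Replacing $\Phi(X)$ with $c^{-1}\Phi(cX)$ for a suitable $c\in k^*$,
we assume $a_n=1$ whenever we work over $k$. This affects neither $d$
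nor condition \eqref{e:exc}.

\section{Proof of Proposition \ref{p:ram}}
We may assume that $N=T^m+\sum_{i<m}c_iT^i$. Then $\Phi_N$ is monic,
has coefficients in $k[\theta]$, and has derivative $N(\theta)$. This
settles the finite places.

The roots of $\Phi_N$ are the first coordinates of the solutions
$(X_0,\dots,X_{m-1})$ of the system
\[
  \Phi(X_i)=X_{i+1}\quad(0\le i<m-1),\qquad
  \Phi(X_{m-1})=-\sum_{i<m}c_iX_i.
\]
Choose $u$ with $u^{q^n-1}=1/\theta$, substitute $X_i=Y_i/u$, and
multiply each equation by $u^{q^n}$. We obtain a system over $k[[u]]$
whose reduction modulo $u$ is $Y_i+Y_i^{q^n}=0$ for $0\le i<m$. The
reduced system has $q^{nm}$ solutions, and its Jacobian matrix is the
identity. By Hensel's Lemma, all $q^{nm}$ roots of $\Phi_N$ lie in
$k((u))$, which is a tame extension of $k((1/\theta))$.\qed

\section{Proof of Proposition \ref{p:prime}}
From now on $d=1$. Set $D=\deg P$, $\kappa=A/(P)$ and
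$Q=\abs{\kappa}=q^D$. Let $V_r$ be the module of roots of
$\Phi_{P^r}$. Then $V=V_1$ is an $n$-dimensional vector space over
$\kappa$, and $G=\Gal(F_P/F)$ is a subgroup of $\GL(V)$. We first find
generators of $G$. Then we show that $G$ is absolutely irreducible and
transitive on the nonzero vectors.

Call $g\in\GL(V)$ a \emph{partial Singer cycle} if there is a
decomposition $V=W(g)\oplus U(g)$ with $\abs{W(g)}>2$ such that $g$
fixes $U(g)$ pointwise and permutes $W(g)\setminus\{0\}$ in a single
cycle. If $U(g)=0$, then $g$ is a \emph{Singer cycle}. On $W(g)$, the
element $g$ is multiplication by a primitive element of an extension
field of $\kappa$. In particular, $\det g$ generates $\kappa^*$.

Fix a root $\zeta\in k$ of $P$, and an extension of the
$(\theta-\zeta)$-adic valuation to a separable closure of $F$. Let
$I_r\le\Gal(F_{P^r}/F)$ be the inertia group, and let $W_r$ be the
submodule of $V_r$ consisting of the elements of positive valuation.
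Write $I=I_1$ and $W=W_1$. The next lemma is essentially known;
compare \cite{PR} and \cite[\S3.1]{Chen26}. As in \cite{Mueller}, we
combine Hensel's Lemma with the Eisenstein criterion.
\begin{lemma}\label{l:inertia}
  \leavevmode
  \begin{itemize}
  \item[(i)] We have $W\ne0$ and $\abs{W_r}=\abs{W}^r$. The group
    $I_r$ acts trivially on $V_r/W_r$ and transitively on
    $W_r\setminus W_{r-1}$.
  \item[(ii)] If $\abs{W}>2$, then $I$ is generated by partial Singer
    cycles. If $\abs{W}=2$, then the nontrivial elements of $I$ are
    transvections. If $W=V$, then $\abs{I}=Q^n-1$.
  \item[(iii)] The group $G$ is generated by partial Singer cycles,
    together with transvections if $Q=2$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The elements of $V_r$ are integral, and $W_r$ is the kernel of
  reduction, so $I_r$ is trivial on $V_r/W_r$. The reduction of
  $\Phi_P$ vanishes to order $\abs{W}$ at $0$, and $\abs{W}>1$ because
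  the coefficient of $X$ in $\Phi_P$ is $P(\theta)$. The reduction of
  the $r$-fold composite $\Phi_{P^r}$ then vanishes to order
  $\abs{W}^r$.

  The polynomial $\Phi_{P^r}/\Phi_{P^{r-1}}$ has constant term
  $P(\theta)$, a uniformizer of $k[[\theta-\zeta]]$. By Hensel's Lemma
  it has a monic factor over this ring whose set of roots is
  $W_r\setminus W_{r-1}$. This factor is Eisenstein, and (i) follows.

  An extension of $k((\theta-\zeta))$ of degree prime to $p$ is
  cyclic. Hence $I$ induces on $W\setminus\{0\}$ a regular cyclic
  group. The kernel $I_0$ of this action is a $p$-group, consisting of
  maps $1+\psi$ with $\psi\in\Hom_\kappa(V/W,W)$. This gives the last
  two assertions of (ii). Let $\abs{W}>2$, and lift a generator of
  $I/I_0$ to an element $g$ of order prime to $p$. By Maschke's
  Theorem, $g$ is a partial Singer cycle with $W(g)=W$. As
  $g(1+\psi)g^{-1}=1+g\psi$, it centralizes no nontrivial element of
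  $I_0$. So its $I_0$-conjugates fill the coset $gI_0$, which
  generates $I$.

  By Proposition \ref{p:ram} and the Riemann--Hurwitz formula, $G$ is
  generated by the inertia groups above the roots of $P$. Thus (ii)
  implies (iii).
\end{proof}
If $n=1$, then $W_r=V_r$, and part (i) gives $I_r=(A/(P^r))^*$. This
proves Propositions \ref{p:prime} and \ref{p:power} for $n=1$, so we
assume $n\ge2$ for the rest of the paper.

The next lemma is where the hypothesis $d=1$ enters. The proof
works with Anderson's $t$-motive \cite{Anderson} modulo $P$, written
out in coordinates.
\begin{lemma}\label{l:irr}
  The group $G$ is absolutely irreducible on $V$.
\end{lemma}
\begin{proof}
  Set $\zeta_j=\zeta^{q^j}$ for $j\in\mathbb Z$. The $F_P$-vector
  space $H=\Hom_{\FF_q}(V,F_P)$ is the direct sum, over $j$ modulo
  $D$, of the $n$-dimensional subspaces
  \[
    H_j=\{f\in H: f(\Phi(v))=\zeta_jf(v)\text{ for all }v\in V\}.
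  \]
  Write the inclusion map $x\colon V\to F_P$ as $\sum_jx_j$ with
  $x_j\in H_j$. By uniqueness, each $x_j$ commutes with $G$. Since
  $f\mapsto f^q$ maps $H_j$ to $H_{j+1}$, the identity
  $x\circ\Phi=\theta x+\sum_{i\ge1} a_ix^{q^i}$ has the components
  \begin{equation}\label{e:rec}
    (\zeta_j-\theta)x_j=\sum_{i=1}^na_ix_{j-i}^{q^i}.
  \end{equation}
  The maps $x^{q^i}$, $i\ge0$, span $H$, because the Moore determinant
  of an $\FF_q$-basis of $V$ is nonzero. So the maps $x_{j-i}^{q^i}$
  span $H_j$. By \eqref{e:rec} those with $0\le i<n$ suffice, and
  hence they form a basis of $H_j$.

  Embed $\kappa$ in $k$ by $T\mapsto\zeta$, and let
  $\kappa'\subset k$ be a finite extension of $\kappa$. For
  $j\in\mathbb Z$ extend $x_j$ to $V\otimes_\kappa\kappa'$ by
  $x_j(v\otimes c)=c^{q^j}x_j(v)$. The sequence $(x_j)$ is still
  periodic and satisfies \eqref{e:rec}. Suppose that
  $V\otimes_\kappa\kappa'$ has a $G$-invariant $\kappa'$-subspace $V'$
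  of codimension $m$, where $0<m<n$. Define
  \[
    R_j=\Bigl\{(c_0,\dots,c_{n-1})\in F^n:
    \sum_{i=0}^{n-1}c_ix_{j-i}^{q^i}=0\text{ on }V'\Bigr\}.
  \]
  The corresponding subspace of $F_P^n$ has dimension $m$ and is
  $G$-invariant. By Galois descent, $\dim_FR_j=m$.

  \emph{We claim that $R_j$ has a basis in $k^n$.} Let
  $e_0,\dots,e_{n-1}$ be the standard basis of $F^n$, and define
  $C_j\in\GL_n(F)$ by
  \[
    C_je_i=e_{i+1}\quad(i<n-1),\qquad
    C_je_{n-1}=(\zeta_{j+1}-\theta)e_0-\sum_{i=1}^{n-1}a_ie_i.
  \]
  Write $c^{(q)}$ for the coordinatewise $q$-th power of $c$. Raising
  a relation to the $q$-th power and using \eqref{e:rec}, we see that
  $c\in R_j$ implies $C_jc^{(q)}\in R_{j+1}$. Let $w_j$ be a generator
  of the line $\bigwedge^mR_j\subseteq\bigwedge^mF^n$ whose
  coordinates are polynomials in $\theta$ without a common factor.
  Then
  \[
    (\textstyle\bigwedge^mC_j)\,w_j^{(q)}=\gamma_jw_{j+1}
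    \quad\text{with }0\ne\gamma_j\in k[\theta].
  \]
  Now $C_j=\diag(\zeta_{j+1}-\theta,1,\dots,1)\,C$ with
  $C\in\GL_n(k)$, and the coordinates of $(\bigwedge^mC)w_j^{(q)}$
  have no common factor. Therefore $\gamma_j$ divides
  $\zeta_{j+1}-\theta$.

  Give the monomial $\theta^se_{i_1}\wedge\dots\wedge e_{i_m}$, where
  $i_1<\dots<i_m$, the weight
  \[
    s(q^n-1)+q^{i_1}+\dots+q^{i_m}.
  \]
  Distinct monomials have distinct weights. Let $\wt(w)$ be the
  largest weight of a monomial in $w$. The map
  $w\mapsto(\bigwedge^mC_j)w^{(q)}$ sends a monomial of weight $\mu$,
  up to sign, to a monomial of weight $q\mu$ plus terms of smaller
  weight. Hence
  \[
    q\wt(w_j)\le q^n-1+\wt(w_{j+1}).
  \]
  The sequence $\wt(w_j)$ is periodic. At an index where it is
  maximal we get $(q-1)\wt(w_j)\le q^n-1$. But every monomial with
  $s\ge1$ has weight greater than $q^n-1$. So all $w_j$ have
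  coordinates in $k$, which proves the claim.

  Let $J$ be the periodic set of those $j$ for which $x_j$ vanishes on
  $V'$. Take $0\ne c\in R_j\cap k^n$, and let $c_l$ be its last
  nonzero coordinate. Raising this relation $n-l$ times to the $q$-th
  power gives an element $\alpha\theta e_0+c'$ of $R_{j-l+n}$ with
  $\alpha\in k^*$ and $c'\in k^n$. By the claim, $e_0\in R_{j-l+n}$,
  that is, $j-l+n\in J$. In particular, $J$ is not empty. The case
  $c=e_0$ shows that $J+n\subseteq J$, so $J+n=J$ by periodicity.
  Thus $j-l\in J$ and $e_l\in R_j$. Subtracting $c_le_l$ from $c$ and
  repeating the argument, we find that $j-i\in J$ whenever $c_i\ne0$.

  If $j\in J$, then $(a_1^{1/q},\dots,a_n^{1/q})\in R_{j-1}$ by
  \eqref{e:rec}. So $J-i\subseteq J$, and hence $J-i=J$, for each
  $i\ge1$ with $a_i\ne0$. Since $d=1$, we get $J=\mathbb Z$. Then
  $R_j=F^n$, contrary to $m<n$.
\end{proof}
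\begin{lemma}\label{l:trans}
  The group $G$ is transitive on $V\setminus\{0\}$.
\end{lemma}
\begin{proof}
  \emph{The case $D=1$.} Here $\Phi_P(X)/X=f(X)-t$ with $f\in k[X]$,
  and this polynomial is irreducible over $F$.

  \emph{The case $D=2$.} Let $L_0$ and $L_1$ be the sums of the terms
  $a_iX^{q^i}$ with $i\ge1$ even and odd, respectively. Set
  $\delta=\zeta_0-\zeta_1\ne0$ and
  \begin{gather*}
    B_0=L_0(X_0)+L_1(X_1),\qquad B_1=L_0(X_1)+L_1(X_0),\\
    \Psi=X_1B_0-X_0B_1-\delta X_0X_1\in k[X_0,X_1].
  \end{gather*}
  Let $0\ne v\in V$. The kernel of the nonzero map $x_0$ is a
  $G$-invariant subspace, so $x_0(v)\ne0$ by Lemma \ref{l:irr}. By
  \eqref{e:rec}, the point $(x_0(v),x_1(v))$ lies on the curve
  $\Psi=0$. The functions $\zeta_0-B_0/X_0$ and $X_0+X_1$ take the
  values $\theta$ and $v$ there. If $\Psi$ is irreducible, then all
  these points are generic points of the same curve over $k$, and so
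  all nonzero $v$ are conjugate over $k(\theta)$.

  Suppose that $\Psi=\Psi_1\Psi_2$ with non-constant factors. The
  leading form of $\Psi$ is $X_1X_0^{q^n}-X_0X_1^{q^n}$ or
  $X_1^{q^n+1}-X_0^{q^n+1}$. It is squarefree, so the curves
  $\Psi_1=0$ and $\Psi_2=0$ do not meet at infinity. We have
  \[
    \partial\Psi/\partial X_0=-B_1-\delta X_1,\qquad
    \partial\Psi/\partial X_1=B_0-\delta X_0,
  \]
  and the matrix of second derivatives is
  $\left(\begin{smallmatrix}0&-\delta\\-\delta&0\end{smallmatrix}\right)$.
  At a common zero of $\Psi_1$ and $\Psi_2$ this matrix equals
  $\nabla\Psi_1(\nabla\Psi_2)^{\mathsf T}
  +\nabla\Psi_2(\nabla\Psi_1)^{\mathsf T}$.
  It has rank $2$, so the two gradients are independent. By B\'ezout's
  Theorem there are $\deg\Psi_1\cdot\deg\Psi_2\ge q^n$ distinct common
  zeros.

  At each of them both partial derivatives of $\Psi$ vanish, which
  gives $0=\Psi=\delta X_0X_1$. So one coordinate is $0$, and then the
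  other is a root of $L_1$. Since $d=1$, the polynomial $L_1$ is
  nonzero. It is a $q$-th power, so it has at most $q^{n-1}$ distinct
  roots. This leaves at most $2q^{n-1}-1<q^n$ points, a contradiction.

  \emph{The case $D\ge3$.} Here $Q>4$, and $G$ is generated by partial
  Singer cycles. Each partial Singer cycle $g$ has the following
  property:
  \begin{equation}\label{e:orbit}
    v,v'\notin U(g)\ \text{ and }\ v-v'\in W(g)
    \quad\Longrightarrow\quad v'\in\langle g\rangle v.
  \end{equation}
  Let $\Omega$ be the $G$-orbit which contains $W\setminus\{0\}$. Each
  vector in $\Omega$ lies in $W(g)$ for some partial Singer cycle
  $g\in G$. Call a subspace $Y$ \emph{good} if $Y\setminus\Omega$ lies
  in a proper subspace $Y_0$ of $Y$. Thus $W$ is good. We show that
  every good $Y\ne V$ lies in a larger good subspace.

  By Lemma \ref{l:irr}, some partial Singer cycle $g\in G$ does not
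  stabilize $Y$. Then $Y\not\subseteq U(g)$, and there is a vector
  $w\in W(g)\setminus Y$. The space $Y'=Y\oplus\kappa w$ has the
  proper subspaces
  \[
    Y_1=Y_0+\kappa w,\qquad Y_2=(Y\cap U(g))+\kappa w,\qquad
    Y_3=Y'\cap U(g).
  \]
  By \eqref{e:orbit}, every vector of $Y'$ outside these three
  subspaces lies in $\Omega$. Pick such a vector $w'$, and a partial
  Singer cycle $g'\in G$ with $w'\in W(g')$. Let
  $v\in Y'\setminus U(g')$. The line $v+\kappa w'$ meets each of
  $Y_1$, $Y_2$, $Y_3$ and $U(g')$ in at most one point. As $Q>4$, it
  has a point outside all four. That point lies in $\Omega$, and so
  does $v$, by \eqref{e:orbit} for $g'$. Hence $Y'\setminus\Omega$
  lies in the proper subspace $Y'\cap U(g')$, and $Y'$ is good.

  It follows that $V$ is good. The span of $V\setminus\Omega$ is then
  a proper $G$-invariant subspace, so it is $0$.
\end{proof}
\begin{lemma}\label{l:field}
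  Suppose that $\abs{V}>9$, and let $E\subseteq\End_{\FF_p}(V)$ be a
  field which contains the identity map and is normalized by $G$. Then
  $E\subseteq\kappa$.
\end{lemma}
\begin{proof}
  By Lemma \ref{l:trans} and the theorems of Schur and Wedderburn, the
  centralizer of $G$ in $\End_{\FF_p}(V)$ is a field. It contains
  $\kappa$, so it equals $\kappa$ by Lemma \ref{l:irr}. It therefore
  suffices to show that each generator $g$ from Lemma
  \ref{l:inertia}(iii) centralizes $E$. Suppose that $g$ induces an
  automorphism of $E$ of order $s>1$, and let $U$ be the fixed space
  of $g$.

  If $U=0$, then $g$ is a primitive element of the field $\FF_p[g]$ of
  order $\abs{V}=p^m$. Since $s\le m<p^{m/2}+1$, the order of $g^s$
  exceeds $p^{m/2}-1$. Hence $g\in\FF_p[g^s]$, and $g$ centralizes $E$
  because $g^s$ does. This is a contradiction.

  So there is a vector $0\ne u\in U$. Then $g^s$ fixes $Eu$ pointwise,
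  while $g$ does not. All nontrivial powers of $g$ have the fixed
  space $U$, so $g$ has order $s$. Galois descent now gives
  $\abs{V}=\abs{U}^s$. If $g$ is a transvection over $\FF_2$, then
  $s=2$ and $\abs{V}=2\abs{U}$, so $\abs{V}=4$. Otherwise
  $s+1=\abs{W(g)}=\abs{U}^{s-1}$, which forces $(\abs{U},s)=(3,2)$ or
  $(2,3)$. In all cases $\abs{V}\le9$, contrary to our assumption.
\end{proof}
To finish the proof we use two results from group theory.

\smallskip\noindent\emph{Kantor's Theorem} \cite{Kantor}. A subgroup
of $\GL_n(Q)$ which contains a Singer cycle lies between
$\GL_{n/s}(Q^s)$ and $\gL_{n/s}(Q^s)$ for some divisor $s$ of $n$.

\smallskip\noindent\emph{Hering's Theorem} \cite{Hering},
\cite[Appendix 1]{Liebeck}. Let $V$ be a finite vector space over
$\FF_p$, and let $G$ be a group of linear maps which is transitive on
$V\setminus\{0\}$. Then one of the following holds.
\begin{itemize}
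\item[(a)] $V=E^b$ for a field $E$, and $G\le\gL_b(E)$. Either $b=1$,
  or $G$ has a normal subgroup $G_0$ which is $\SL_b(E)$, or
  $\Sp_b(E)$ with $b\ge4$, or $G_2(E)'\le\Sp_6(E)$ with $b=6$ and
  $p=2$. The centralizer of $G_0$ in $\End_{\FF_p}(V)$ is $E$.
\item[(b)] $\abs{V}=p^2$ or $\abs{V}=3^4$.
\item[(c)] $G$ is one of the perfect groups $A_6$, $A_7$ and
  $\SL_2(13)$.
\end{itemize}

If $D=1$, then $\Phi_P(X)/X=f(X)-t$ with $\deg f=q^n-1$, so the
inertia group at infinity is generated by a Singer cycle.

Suppose first that $\abs{V}\le9$. Then $D=1$, and $(q,n)$ is $(2,2)$,
$(2,3)$ or $(3,2)$. As $d=1$, the polynomial $\sum_{i\ge1}a_iX^{q^i}$
has a nonzero root. Its multiplicity is divisible by $p$ and is a
ramification index of $f$, so $p$ divides $\abs{G}$ (compare
\cite[Proposition 2]{Mueller}). For $(q,n)=(2,2)$ this gives
$\abs{G}=6$. In the other two cases Kantor's Theorem gives
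$G=\GL_n(q)$, because $\abs{\gL_1(8)}=21$ and $\abs{\gL_1(9)}=16$.

Now let $\abs{V}>9$. If $G$ contains a Singer cycle, then $G=\GL(V)$
by Kantor's Theorem and Lemma \ref{l:field}. So we may assume that
$D\ge2$, and that $G$ contains a partial Singer cycle $g$ with
$U(g)\ne0$. As $\det g$ generates $\kappa^*\ne1$, it suffices to show
that $\SL(V)\le G$, and case (c) of Hering's Theorem cannot occur.

In case (b) we must have $Q=9$ and $n=2$. The image of $G$ in
$\PGL_2(9)$ contains an element of order $5$ by transitivity, and the
image of $g$ has order $8$. By Dickson's list \cite[II.8.27]{Huppert},
no proper subgroup of $\PGL_2(9)$ contains elements of both orders.
Hence $\SL_2(9)\le G$.

In case (a), Lemma \ref{l:field} gives $E\subseteq\kappa$, so
$b\ge n\ge2$. Since $\kappa$ centralizes $G_0$, we get $E=\kappa$ and
$b=n$. Suppose that $G_0\ne\SL(V)$. Then $n\ge4$, and $G_0$ preserves
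a symplectic form which is unique up to a scalar. So $g$ multiplies
this form by some $\mu\in\kappa^*$, and $\mu\ne1$ because
$\det g\ne1$. The multiset of eigenvalues of $g$ is invariant under
$\alpha\mapsto\mu/\alpha$. Therefore $\mu$ is an eigenvalue of $g$ on
$W(g)$ of multiplicity $\dim U(g)\ge1$. As $g$ is irreducible on
$W(g)$, we get $\dim W(g)=\dim U(g)=1$, contrary to $n\ge4$. This
proves Proposition \ref{p:prime}.\qed

\section{Proof of Proposition \ref{p:power}}
We keep the notation of the previous section. Let
$O=\varprojlim A/(P^r)$, and let $\cG\le\GL_n(O)$ be the inverse limit
of the groups $\Gal(F_{P^r}/F)$. By Proposition \ref{p:prime}, $\cG$
maps onto $\GL_n(\kappa)$.

By the Weil pairing \cite{vdH}, over any field of definition the
determinant of the Galois action on $V_r$ is the action on the roots
of $\Lambda_{P^r}$, where $\Lambda(X)=\theta X+(-1)^{n-1}a_nX^q$. So
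the case $n=1$ of Lemma \ref{l:inertia} yields
\begin{equation}\label{e:det}
  \det I_r=(A/(P^r))^*\quad\text{for all }r,\qquad\det\cG=O^*.
\end{equation}

We climb the congruence filtration as Pink and R\"utsche do in
\cite{PR}, but we have to allow the residue fields $\FF_2$ and $\FF_3$
too. For a closed subgroup $\cH\le\GL_n(O)$ and $i\ge1$, set
\[
  \fl_i(\cH)=\{M\bmod P: M\in M_n(O),\ 1+P^iM\in\cH\}.
\]
This is an additive subgroup of $M_n(\kappa)$. If $\cG$ normalizes
$\cH$, then it is invariant under conjugation by $\GL_n(\kappa)$. The
nilpotent matrices of rank one form a single conjugacy class, and they
generate the additive group $\fsl_n$ of matrices of trace $0$. So an
invariant subgroup contains $\fsl_n$ as soon as it contains one of
them. We write $E_{ij}$ for the matrix units, and put
$\Delta_B(M)=(1+B)M(1+B)^{-1}-M$ if $B^2=0$. Note that
$\Delta_{E_{12}}(E_{22})=E_{12}$.
\begin{lemma}\label{l:sl}
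  We have $\fsl_n\subseteq\fl_1(\cG)$.
\end{lemma}
\begin{proof}
  First let $\abs{W}=2$, so $Q=2$. Then $W_2$ is free of rank one over
  $A/(P^2)$. In a suitable basis of $V_2$, the elements of $I_2$ have
  the block form
  $g=\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$,
  where $\alpha=\det g$ and $\beta$ is a row vector. By \eqref{e:det}
  we can take $\alpha=1+P$. If $\beta\equiv0\pmod P$, then $g$ gives a
  matrix of rank one in $\fl_1(\cG)$. Otherwise
  $g^2=\left(\begin{smallmatrix}1&P\beta\\0&1\end{smallmatrix}\right)$
  does. This matrix is nilpotent or conjugate to $E_{22}$, and the
  assertion follows in either case.

  Now let $\abs{W}>2$. Then $(n,Q)\ne(2,2)$, since in that case $d=1$
  forces $a_1\ne0$ and hence $\abs{W}=2$. We show that the kernel of
  $I_2\to I$ gives a non-scalar matrix $M\in\fl_1(\cG)$. If $W=V$,
  then $\abs{I_2}\ge Q^{2n}-Q^n$ and $\abs{I}=Q^n-1$ by Lemma
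  \ref{l:inertia}. So the kernel has at least $Q^n>Q$ elements, and
  not all of them are scalar. Suppose that $W\ne V$. By \eqref{e:det},
  $I_2$ has a quotient of order $p$. The group $I$ has none, being
  generated by elements of order prime to $p$. So the kernel gives a
  matrix $M\ne0$. As $I_2$ is trivial on $V_2/W_2$, the image of $M$
  lies in $W$, and $M$ is not scalar.

  After conjugation, $M$ maps the first basis vector to the second. If
  $n\ge3$, then $\Delta_{E_{13}}(M)=E_{13}M-E_{23}$, and therefore
  $\Delta_{E_{12}}(\Delta_{E_{13}}(M))=-E_{13}$. If $n=2$, then
  $Q\ge3$ and
  \[
    \Delta_{cE_{12}}(M)=
    \begin{pmatrix}c&c(M_{22}-c)\\0&-c\end{pmatrix}.
  \]
  Choose $c\ne0,M_{22}$ and $\lambda\ne0,1$ in $\kappa$. This matrix
  differs from its conjugate under $\diag(\lambda,1)$ by a nonzero
  multiple of $E_{12}$.
\end{proof}
Let $\cH'$ denote the closure of the commutator subgroup of $\cH$.
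\begin{lemma}\label{l:comm}
  Let $\cH\le\GL_n(O)$ be a closed subgroup which contains $\cG$.
  Suppose that the trace maps $\fl_1(\cH)$ onto $\kappa$. Then $\cH'$
  contains the kernel of $\SL_n(O)\to\SL_n(\kappa)$.
\end{lemma}
\begin{proof}
  By Lemma \ref{l:sl} we have $\fl_1(\cH)=M_n(\kappa)$. Hence
  $\fl_1(\cH')$ contains $\Delta_{E_{12}}(E_{22})=E_{12}$. The
  commutator of $1+PM$ and $1+P^iM'$ is congruent to
  $1+P^{i+1}(MM'-M'M)$ modulo $P^{i+2}$. Taking $M\equiv E_{11}$ and
  $M'\equiv E_{12}$, we get $E_{12}\in\fl_i(\cH')$ for all $i$ by
  induction. So the closed subgroup $\cH'$ of $\SL_n(O)$ satisfies
  $\fl_i(\cH')=\fsl_n$ for all $i\ge1$. The lemma follows by
  successive approximation.
\end{proof}
Suppose that $(n,Q)\ne(2,2)$. Then the commutator subgroup of
$\GL_n(\kappa)$ is $\SL_n(\kappa)$. By \eqref{e:det}, the group
\[
  (A/(P^2))^*\big/\{1+P\operatorname{tr}M: M\in\fl_1(\cG)\}
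\]
is an abelian quotient of $\GL_n(\kappa)$, so its order is prime to
$p$. Hence the trace maps $\fl_1(\cG)$ onto $\kappa$. Lemma
\ref{l:comm} gives $\cG'=\SL_n(O)$, and $\cG=\GL_n(O)$ by
\eqref{e:det}.

It remains to treat $n=Q=2$. Since $\Phi_{T+1}$ arises from $\Phi_T$
by replacing $\theta$ with $\theta+1$, we may assume that $P=T$. We
have $\Phi=X^4+aX^2+\theta X$ with $a\ne0$, and \eqref{e:exc} means
that $a^3=1$. The group $\GL_2(O)$ has two characters of order $2$
which matter here: the sign $\varepsilon$ of the image in
$\GL_2(2)\cong S_3$, and the determinant modulo $T^2$, which we call
$\eta$. The quadratic resolvent of $X^3+aX+\theta$ is
$X^2+\theta X+a^3+\theta^2$, and the splitting field of
$\Lambda_{T^2}$ is that of $X^2+\theta X+\theta$. So, as Galois
characters, $\varepsilon$ and $\eta$ belong to the equations
\begin{equation}\label{e:AS}
  Z^2+Z=1+a^3/\theta^2\qquad\text{and}\qquad Z^2+Z=1/\theta,
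\end{equation}
respectively.

Set $\cS=\SL_2(O)\cap\ker\varepsilon$. Then $(\det,\varepsilon)$
identifies $\GL_2(O)/\cS$ with $O^*\times\{\pm1\}$. We claim that
\emph{$\cH'=\cS$ for every closed subgroup $\cH\ge\cG$ on which
  $\varepsilon\ne\eta$.} Indeed, if the trace vanished on
$\fl_1(\cH)$, then $\eta|_\cH$ would come from a nontrivial character
of $S_3$, and so would equal $\varepsilon|_\cH$. Thus Lemma
\ref{l:comm} applies. As $\cH'$ maps onto $A_3$, the claim follows.

Let $a^3\ne1$, and write $a^3=c^2$ with $c\in k\setminus\FF_2$. Over
$F$, the first equation in \eqref{e:AS} is equivalent to
$Z^2+Z=c/\theta$. An element $y^2+y$ with $y\in F$ has no simple pole,
so $\varepsilon\ne\eta$ on $\cG$, and $\cS\le\cG$. Suppose that
$\cG\ne\GL_2(O)$. By \eqref{e:det}, $\varepsilon|_\cG$ then factors
through the determinant. Since $\Lambda$ is defined over
$\FF_2(\theta)$, this implies that $c/\theta=f+y^2+y$ with
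$f\in\FF_2(\theta)$ and $y\in F$. Apply the automorphism of $F$ which
fixes $\theta$ and squares the constants, and add the two equations.
We get $(c+c^2)/\theta=z^2+z$ with $z\in F$, which is impossible.
Hence $\cG=\GL_2(O)$.

Finally, assume \eqref{e:exc}. Replacing the original polynomial
$\Phi(X)$ with $a_1\Phi(X/a_1)$ gives $\Phi=X^4+X^2+\theta X$, and
this substitution is defined over $K$. Set $\chi_P=\varepsilon\eta$.
By \eqref{e:AS}, this character belongs to $Z^2+Z=1$ over any constant
field. In particular, it is trivial on $\cG$, but not on the
corresponding Galois group $\cH$ over $\FF_2(\theta)$. So $\cH'=\cS$.
The quotient $\cH/\cG$ is the Galois group of an algebraic extension
of $\FF_2$, hence abelian, and therefore $\cS\le\cG$. Together with
\eqref{e:det} this gives $\cG=\ker\chi_P$, and Proposition
\ref{p:power} is proved.\qed

\begin{remark}
  Kantor's Theorem is already the group theoretic input of \cite{GM}
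  and \cite{Mueller}, and Hering's Theorem is applied in \cite{BGZ} to
  the monodromy groups of $L(X)/X^{q^\ell}$. Hering's Theorem depends
  on the classification of the finite simple groups. Kantor's Theorem
  does not; see the last remark of \cite{Mueller} for its history. We
  needed Hering's Theorem only for $\deg P\ge2$. So our proof avoids
  the classification whenever $N$ splits into linear factors over
  $\FF_{q^d}$. This covers Theorem \ref{t:first} and all ordinary
  iterates of $L(X)-tX$.
\end{remark}

\end{document}
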